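# Pulse Retrieval from FROG Traces by Frequency Marching: Stability and Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

Frequency-resolved optical gating (FROG) measures an ultrashort laser pulse through intensities that are quartic in the pulse. These data determine a generic bandlimited pulse, but finding an efficient algorithm that provably succeeds on noisy data has been an open problem. We give such an algorithm for pulses with $n$ spectral coefficients, bounded spectral dynamic range and random spectral phase. It reads a few coefficients off the edge of the band, and then adds one coefficient at a time, with one Gauss–Newton step after each. A polylogarithmic number of random delays suffices. Under Poisson noise, the error is minimax optimal up to a polylogarithmic factor once $n^2\operatorname{polylog} n$ photons are collected. For a full trace, this is polylogarithmically many photons per pixel. We also show that deterministic pulses obeying an explicit nondegeneracy condition can be recovered from the full trace with polynomial noise amplification.

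## 1 Introduction

Let $E(t)=\sum_{b=0}^{n-1}z_be^{ibt}$ be a bandlimited pulse. We wish to recover $z\in\mathbb C^n$ from noisy samples of

$$
T_j(z;\tau)=\Big|\frac1{2\pi}\int_0^{2\pi}E(t)E(t+\tau)e^{-ijt}\,dt\Big|^2=\Big|\sum_{a+b=j}z_az_be^{ib\tau}\Big|^2. \tag{1.1}
$$

This is the second-harmonic FROG trace at frequency $j$ and delay $\tau$. A femtosecond pulse is too short for any detector to resolve, so one mixes it with a delayed copy of itself in a nonlinear crystal and records the spectrum of the product. The method is a standard tool of ultrafast optics [17]. Up to normalization, (1.1) is the discrete model of [4].

The trace is unchanged by the maps $z_b\mapsto e^{i(\alpha+\beta b)}z_b$ and $z\mapsto\bar z$, which are global phase, time shift and time reversal. We call the group they generate the *symmetries*, and set

$$\operatorname{dist}(x,z)=\min_{g}\|x-g\cdot z\|_2 .$$

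Uniqueness is well understood. Following earlier work [5], Bendory, Edidin and Eldar [4] proved that $3n$ values of the trace determine a generic pulse. Their proof is a recursion on exact data, and it does not control the growth of errors. The algorithms used in practice minimize non-convex objectives and can stagnate. Bendory and Edidin [3] list provable, efficient algorithms for FROG as an open direction, and single out Poisson noise as an issue that algebraic methods do not address.

Two features separate this problem from phase retrieval with random sensing vectors. The equations are quartic, and there is no mask or known window to randomize, since the pulse gates itself.

## 2 Algorithm: Frequency Marching

The algorithm has an initialization, which recovers the first few coefficients, and a sequence of local updates, which recover the rest. We describe the updates first.

Products and exponentials of vectors are entrywise. Define the symmetric bilinear form

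$$S_j(u,h;\tau)=\sum_{a+b=j}u_ah_b\cos\frac{(a-b)\tau}{2},$$

so that $T_j(z;\tau)=|S_j(z,z;\tau)|^2$. The data are approximations $y_{j\ell}$ of $T_j(z;\tau_\ell)$ at delays $\tau_1,\dots,\tau_L$. We use only the frequencies $j\le n-1$.

### 2.1 Local updates for a non-convex fit

Frequencies $j\le k$ involve only $z_0,\dots,z_k$. At *level* $k$ we work with vectors in $\mathbb C^{k+1}$, and with arrays indexed by $0\le j\le k$ and $1\le\ell\le L$. Put

$$
d_b=k-b+1,\qquad \|\rho\|_k^2=\sum_{b\le k}d_b|\rho_b|^2,\qquad \langle U,V\rangle=\frac1{kL}\sum_{j\le k}\sum_{\ell}U_{j\ell}V_{j\ell}.
$$

For a real array, $\|U\|^2=\langle U,U\rangle$. We write $S(u,h)$ for the array $S_j(u,h;\tau_\ell)$, and $F(x)=|S(x,x)|^2$. The derivative of $\rho\mapsto F(xe^\rho)$ at $0$ is the real-linear map

$$A_x\rho=4\operatorname{Re}\big(\overline{S(x,x)}\,S(x,x\rho)\big).$$

By symmetry, $A_x$ vanishes on $\mathcal G=\{(i(\alpha+\beta b))_b:\alpha,\beta\in\mathbb R\}$. Let $\mathcal H$ be the orthogonal complement of $\mathcal G$ for the real inner product defined by $\|\cdot\|_k$.

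**Refinement.** Replace $x\in\mathbb C^{k+1}$ by $xe^{\rho}$, where

$$\rho=\arg\min_{\rho\in\mathcal H}\|y-F(x)-A_x\rho\|. \tag{2.1}$$

**Extension.** Given $x_0,\dots,x_{k-1}$, let $x^\circ=(x_0,\dots,x_{k-1},0)$ and $s^\circ(\tau)=S_k(x^\circ,x^\circ;\tau)$. With $\chi(\tau)=\cos(k\tau/2)$, set

$$
x_k=\arg\min_{\zeta\in\mathbb C}\sum_\ell\Big(y_{k\ell}-|s^\circ(\tau_\ell)|^2-4\operatorname{Re}\big(\overline{s^\circ(\tau_\ell)}\,x_0\zeta\big)\chi(\tau_\ell)\Big)^2. \tag{2.2}
$$

Both updates are linear least-squares problems.

### 2.2 Initialization at the band edge

Write $T_j(z;\tau)=\sum_{|m|\le j}B_{j,m}e^{im\tau}$. Let $z_j=|z_j|e^{i\theta_j}$ and $\varphi_j=\theta_j-\theta_{j-1}-\theta_1+\theta_0$. Expanding (1.1) gives

$$
\begin{aligned}
B_{j,j}&=|z_0z_j|^2,\\
B_{j,j-1}&=2|z_0z_1z_{j-1}z_j|\cos\varphi_j &&(j\ge2),\\
B_{j,j-2}&=|z_1z_{j-1}|^2+2|z_0z_2z_{j-2}z_j|\cos(\varphi_j+\varphi_{j-1}-\varphi_2)&&(j\ge4).
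\end{aligned}\tag{2.3}
$$

**Algorithm 1 (Initialization).** The input is an integer $K\ge4$ and real estimates of the coefficients (2.3) for $j\le K$.

1. Solve the three lines of (2.3) in order. This gives estimates $\hat m_j$ of $|z_j|$, $\hat c_j$ of $\cos\varphi_j$, and $\hat c_j'$ of $\cos(\varphi_j+\varphi_{j-1}-\varphi_2)$.
2. Put $\alpha_j=\arccos\hat c_j$ and $\hat\varphi_2=\alpha_2$.
3. For $4\le j\le K$, choose signs $s,s'$ minimizing $|\hat c'_j-\cos(s\alpha_j+s'\alpha_{j-1}-\alpha_2)|$, and put $\hat\varphi_j=s\alpha_j$. When $j=4$, also put $\hat\varphi_3=s'\alpha_3$.
4. Output $x_j=\hat m_j\exp\big(i\sum_{2\le p\le j}\hat\varphi_p\big)$ for $0\le j\le K$.

**Algorithm 2 (Frequency marching).** The input is the data and integers $K$ and $J$.

1. For each $j\le K$, fit a trigonometric polynomial of degree $j$ to $(y_{j\ell})_\ell$ by least squares. Run Algorithm 1 on the real parts of the fitted coefficients. If $K=n-1$, stop.
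2. For $k=K+1,\dots,n-1$, apply (2.2) and then apply (2.1) once.
3. Apply (2.1) $J$ more times at level $n-1$.

### 2.3 Why errors do not accumulate

This paragraph is only a heuristic. A recursion that computes $z_k$ from its predecessors, and never revisits them, can amplify errors at every step. At level $k$, however, the coefficient $z_b$ has been seen in $d_b$ frequencies. Refitting all the coefficients should leave an error of order $\varepsilon/\sqrt{d_b}$ in $z_b$, where $\varepsilon$ is the noise level. The total squared error is then of order $\varepsilon^2\log k$, which is small enough to admit the next coefficient.

## 3 Main Results

### 3.1 Stable pulse retrieval

**Definition 3.1 (Pulse).** A *random-phase pulse with dynamic range $\kappa$* has arbitrary fixed moduli $1\le|z_b|\le\kappa$ and independent uniform phases.

**Definition 3.2 (Delays).** Fix $N\ge2n-1$ and let $\Gamma=\{2\pi m/N:0\le m<N\}$. The *full design* uses every point of $\Gamma$ once, so $L=N$. The *random design* draws $L$ independent uniform points of $\Gamma$, independently of $z$.

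**Definition 3.3 (Noise).** Given the pulse and the delays, we observe

$$y_{j\ell}=\nu^{-1}\operatorname{Poisson}\big(\nu T_j(z;\tau_\ell)\big)+w_{j\ell}.$$

The Poisson variables are independent, and $\nu=\infty$ means no photon noise. The term $w$ satisfies $|w_{j\ell}|\le\omega$ and may depend on everything else. The *noise level* is $\varepsilon=(\nu L)^{-1/2}+\omega$.

**Theorem 3.4.** *There are absolute constants $C_0$ and $C$ with the following property. Let $n\ge5$, $0<\delta\le1/2$ and $\Lambda=\kappa\delta^{-1}\log n$. Let $z$ be a random-phase pulse with dynamic range $\kappa$. Use the full design, or the random design with $L\ge\Lambda^C$, and assume $\varepsilon\le\Lambda^{-C}$. Then, with probability at least $1-\delta$, Algorithm 2 with $K=\min(n-1,\lceil\Lambda^{C_0}\rceil)$ returns $x$ obeying*

$$\operatorname{dist}(x,z)\le\Lambda^{C}\varepsilon+2^{-2^{J}}$$

*for every $J\ge0$.*

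Dense linear algebra carries out the algorithm in $O(n^3L(n+J))$ arithmetic operations.

To read the theorem, fix $\kappa$ and $\delta$. Then $n\operatorname{polylog}n$ samples of the trace suffice, against $2n-2$ real unknowns. The expected number of photons is $\mathsf P\asymp\nu Ln^2$. When $\omega=0$, the noise hypothesis therefore reads $\mathsf P\ge n^2\operatorname{polylog}n$, and for $J$ large enough the conclusion reads

$$\operatorname{dist}^2(x,z)/\|z\|_2^2\le (n/\mathsf P)\operatorname{polylog}n.$$

It does not matter whether the photons are spread over all the delays or over a few. The rate is optimal up to the polylogarithmic factor.

**Theorem 3.5.** *Let $\kappa=2$, $\omega=0$ and $\nu Ln\ge1$. For any $L$ delays, and any estimator $x$ based on all $2n-1$ frequencies, there are moduli in $[1,2]$ for which $\operatorname{dist}(x,z)\ge c(\nu L)^{-1/2}$ with probability at least $c$. Here $c>0$ is absolute.*

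The theorems have limits. We need a spectrum with no gaps and a sharp edge. We have not optimized the exponent $C$, and we do not claim that $n^2$ photons are necessary for accurate recovery.

### 3.2 Comparison with other schemes

The closest work is [4]. The triangular structure of the equations, and the use of the fourth frequency to resolve a sign left open by the third, both come from that paper. It needs fewer samples than we do, but it treats only exact data.

Principal component generalized projections [13], ptychographic retrieval [16] and the multigrid method of [12] are supported by numerical evidence. In particular, [16] observed that a few delays often suffice. Theorem 3.4 proves a statement of this kind, for a different algorithm. Pinilla, Bendory, Eldar and Arguello [15] show that a smoothed stochastic gradient method converges to a critical point in the vicinity of the pulse. A recent preprint [9] takes a convex approach and reports experiments on decimated and noisy traces. We have seen only part of it, and claim no priority over it for recovery from exact data. We know of no earlier guarantee for noisy recovery from polylogarithmically many delays, and none with a near-optimal error under photon noise.

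Several of our techniques are borrowed.

- Candès, Li and Soltanolkotabi [6] analyze non-convex phase retrieval through local curvature and local smoothness estimates. These hold uniformly near the orbit of solutions, so the same samples can be reused at every step. We use this method, with a weighted norm and a neighborhood that changes with the level.
- Continuation in frequency is established in inverse scattering [8] and cryo-electron microscopy [2].
- Diagonalizing a conditional expectation operator by polynomials, as in Section 5.6, is a device from the study of Kac's walk [7].
- Bounding a matrix chaos by its flattenings goes back to Haagerup and Pisier [11]; see also [1].

## 4 Theory for Deterministic Pulses

The initialization needs no randomness. Call $z$ *$\gamma$-nondegenerate up to $K$* if each of the following is at least $\gamma$:

$$
|\sin\varphi_j|\ \ (2\le j\le K),\qquad |\sin(\varphi_j-\varphi_2)|\ \ (3\le j\le K),\qquad |\sin(\varphi_j+\varphi_{j-1})|\ \ (4\le j\le K).
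$$

**Theorem 4.1.** *Let $1\le|z_j|\le\kappa$, and let $z$ be $\gamma$-nondegenerate up to $K\ge4$. Suppose the inputs of Algorithm 1 have errors at most $\epsilon\le c\gamma^3\kappa^{-4}$, where $c$ is a small absolute constant. Then, up to a symmetry, the output is $(z_je^{r_j})_{j\le K}$ with*

$$|\operatorname{Re}r_j|=O(\epsilon),\qquad |\operatorname{Im}r_j|=O(j\epsilon/\gamma).$$

Take $K=n-1$ and the full design with $\nu=\infty$. The discrete Fourier coefficients of the data then have errors at most $\omega$. Hence every $\gamma$-nondegenerate pulse is recovered with

$$\operatorname{dist}(x,z)=O(\kappa n^{3/2}\omega/\gamma)\qquad\text{whenever }\omega\le c\gamma^3\kappa^{-4}.$$

## 5 Proofs

### 5.1 Preliminaries

We write $a\lesssim b$ if $a\le\Lambda^cb$ for an absolute constant $c$ that does not depend on $C_0$ or $C$. Since $\Lambda\ge3$, this absorbs absolute constants and fixed powers of $\kappa$, $1/\delta$ and $\log n$.

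Let $\varepsilon_0=(\nu L)^{-1/2}\le1$, and let $\eta=y-F(z)-w$ be the centered photon noise. Vectors are truncated or padded with zeros as needed. Put $[u]=\sup_t|\sum_bu_be^{ibt}|$. At level $k$, define the norm

$$
\mathcal N_k(\rho)=\max\Big\{\max_{b\le k}\sqrt{d_b}\,|\rho_b|,\ \ [z\rho],\ \ \max_{j\le n-1}\sup_\tau|S_j(z,z\rho;\tau)|\Big\}.
$$

By Cauchy–Schwarz, $\|\rho\|_1\lesssim\|\rho\|_k$. Together with Parseval's identity and $|z_b|\ge1$, this gives

$$\|\rho\|_2\le\mathcal N_k(\rho)\lesssim\|\rho\|_k. \tag{5.1}$$

We say that $x\in\mathbb C^{k+1}$ is *$t$-accurate at level $k$* if $x=g\cdot(ze^r)$ for a symmetry $g$ and some $r$ with $\mathcal N_k(r)\le t$. Both updates commute with the symmetries. When analyzing an update we may therefore take $g$ to be the identity.

### 5.2 Curvature and concentration

Each lemma in this section holds with probability at least $1-\delta/5$, given the conclusions of the preceding ones. Lemmas 5.1 and 5.3 are proved in Appendix A, and Lemma 5.2 in Section 5.6.

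**Lemma 5.1 (Flatness).** *For all $j\le n-1$,*

$$[(z_0,\dots,z_j)]\lesssim\sqrt{j+1},\qquad \sup_\tau|S_j(z,z;\tau)|\lesssim\sqrt{j+1}.$$

**Lemma 5.2 (Local curvature).** *There is an absolute $c_1$ such that, for the full design or the random design with $L\ge\Lambda^{c_1}$,*

$$\|A_z\rho\|\ge\tfrac1{13}\|\rho\|_k\qquad\text{for all }\Lambda^{c_1}\le k\le n-1\text{ and all }\rho\in\mathcal H.$$

We call these levels *admissible*. At an admissible level, let

$$\rho_*=\arg\min_{\rho\in\mathcal H}\|\eta-A_z\rho\|,\qquad \eta_*=\eta-A_z\rho_*.$$

Since $A_z$ vanishes on $\mathcal G$, the array $\eta_*$ is orthogonal to the whole range of $A_z$.

Let $\mathcal P_j$ be the span of $e^{i(b-j/2)\tau}$, $0\le b\le j$. It contains every function $S_j(u,h;\cdot)$. Let $\mu$ be the average of the empirical measure of the delays and the uniform probability measure on $[0,2\pi)$. Write $\|\cdot\|_\mu$ for the $L^2(\mu)$ norm.

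**Lemma 5.3 (Noise).**

*(a) At every admissible level, $\mathcal N_k(\rho_*)\lesssim\varepsilon_0$.*

*(b) For all $j\le n-1$ and $U,V\in\mathcal P_j$,*

$$\Big|\frac1L\sum_\ell\eta_{j\ell}\overline{U(\tau_\ell)}V(\tau_\ell)\Big|\lesssim\varepsilon_0(j+1)\|U\|_\mu\|V\|_\mu.$$

*(c) At every admissible level, for all $v,h\in\mathbb C^{k+1}$,*

$$\big|\langle\eta,\overline{S(z,v)}S(z,h)\rangle\big|+\big|\langle\eta,\overline{S(z,z)}S(v,h)\rangle\big|\lesssim\varepsilon_0\|v\|_2\|h\|_k.$$

We also need three consequences of Lemma 5.1. For $u,h\in\mathbb C^{k+1}$, every delay $\tau$, and every probability measure $\mu'$ on delays,

$$\Big(\sum_{j\le k}|S_j(u,h;\tau)|^2\Big)^{1/2}\le[u]\,\|h\|_2, \tag{5.2}$$

$$\Big(\sum_{j\le k}|S_j(z,h;\tau)|^2\Big)^{1/2}\lesssim\|h\|_k, \tag{5.3}$$

$$\sum_{j\le k}\|S_j(u,h;\cdot)\|_{\mu'}\lesssim[u]\,\|h\|_k. \tag{5.4}$$

For (5.2), note that $S_\cdot(u,h;\tau)$ is the average of two convolutions of modulated copies of $u$ and $h$, and apply Parseval's identity.

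For the other two, split $h=\sum_Dh^D$ over $D=1,2,4,\dots$, where $h^D$ is supported on $\{b:D\le d_b<2D\}$. Then $\sum_D\sqrt D\|h^D\|_2\lesssim\|h\|_k$. For $j\le k$, the term $S_j(u,h^D)$ involves only $u_a$ with $a<2D$. So (5.2) and Lemma 5.1 give (5.3). The same term vanishes for all but $2D$ values of $j\le k$. So Cauchy–Schwarz in $j$ and (5.2) give (5.4).

Finally, Lemma 5.1 and (5.3) imply

$$\|A_z\rho\|\lesssim\|\rho\|_k. \tag{5.5}$$

### 5.3 General convergence analysis

On the events above, the updates obey the following estimates. The exponent $c\ge\max(3,c_1)$ is absolute, and $k$ is admissible.

**Proposition 5.4 (Refinement).** *If $x$ is $t$-accurate at level $k$ and $t\le\Lambda^{-c}$, then (2.1) returns a $\Lambda^c(\varepsilon+t^2)$-accurate vector.*

**Proposition 5.5 (Extension).** *If $x$ is $t$-accurate at level $k-1$ and $t+\varepsilon+k^{-1/2}\le\Lambda^{-c}$, then (2.2) returns a vector that is $\Lambda^c(t+\varepsilon+k^{-1/2})$-accurate at level $k$.*

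**Proposition 5.6 (Initialization).** *Let $C$ be large enough in terms of $C_0$. Outside a further event of probability $2\delta/5$, Step 1 of Algorithm 2 returns a $t$-accurate vector at level $K$ with $t\lesssim K^5\varepsilon$.*

**Proof of Theorem 3.4.** Put $t_0=\Lambda^{-4c}$ and $C_0=8c$. Take $C$ so large that $\varepsilon\le\Lambda^{-c}t_0/2$ and the initial vector is $t_0$-accurate. The total failure probability is at most $\delta$.

A $t$-accurate vector at level $n-1$ with $t\le1$ satisfies

$$\operatorname{dist}(x,z)\le\|z(e^r-1)\|_2\le2\kappa t.$$

This settles the case $K=n-1$, after enlarging $C$.

Otherwise, every level $k>K$ is admissible and has $k^{-1/2}\le t_0$. Suppose $x$ is $t_0$-accurate at level $k-1$. After extension it is $3\Lambda^{-3c}$-accurate at level $k$. After refinement its accuracy is at most

$$\Lambda^c(\varepsilon+9\Lambda^{-6c})\le t_0.$$

By induction, Step 2 ends with a $t_0$-accurate vector at level $n-1$.

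In Step 3, let $u_J$ be $\Lambda^c$ times the accuracy after $J$ iterations, and let $a=\Lambda^{2c}\varepsilon\le1/8$. Then $u_0\le1/4$, and $u_{J+1}\le a+u_J^2$ as long as $u_J\le1$. Induction gives

$$u_J\le2a+\tfrac12\,2^{-2^J}\le\tfrac12.$$

Since $2\kappa\le\Lambda^c$, we conclude that $\operatorname{dist}(x,z)\le u_J$. ∎

### 5.4 Local smoothness

Let $x=ze^r$ with $\mathcal N_k(r)\le t\le1$. Put

$$v=x-z,\qquad \Delta=S(x,x)-S(z,z)=2S(z,v)+S(v,v).$$

We have $|v_b|\lesssim|r_b|$ and $\|v-zr\|_1\le\kappa\|r\|_2^2\le\kappa t^2$. It follows that, for all $b,j\le k$ and all $\tau$,

$$
\|v\|_2,\quad [v],\quad \sqrt{d_b}\,|v_b|,\quad |S_j(z,v;\tau)|,\quad |\Delta_j(\tau)|\ \ \lesssim\ t. \tag{5.6}
$$

**Lemma 5.7.** *At an admissible level, for all $\rho\in\mathbb C^{k+1}$,*

$$\|(A_x-A_z)\rho\|\lesssim t\,\mathcal N_k(\rho), \tag{5.7}$$

$$\|F(z)-F(x)+A_xr\|\lesssim t^2, \tag{5.8}$$

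$$|\langle\eta_*,(A_x-A_z)\rho\rangle|\lesssim\varepsilon_0t\,\|\rho\|_k. \tag{5.9}$$

**Proof.** Let $h=x\rho=z\rho+v\rho$, so that $|h_b|\lesssim|\rho_b|$. Then

$$
(A_x-A_z)\rho=4\operatorname{Re}\Big(\overline\Delta\,S(x,h)+\overline{S(z,z)}\,S(v,h)\Big)+A_z(v\rho/z). \tag{5.10}
$$

*Proof of (5.7).* Entrywise,

$$|S(x,h)|\le|S(z,z\rho)|+\kappa\|v\rho\|_1+\|v\|_2\|h\|_2\lesssim\mathcal N_k(\rho).$$

So the first term of (5.10) has norm $\lesssim t\mathcal N_k(\rho)$. The second has norm $\lesssim t\|\rho\|_2$, by Lemma 5.1 and (5.2). The third has norm $\lesssim\|v\rho\|_k\lesssim t\|\rho\|_2$, by (5.5) and (5.6). Now use (5.1).

*Proof of (5.8).* The array in question equals $\int_0^1(A_x-A_{ze^{sr}})r\,ds$. Apply (5.7) at $x$ and at $ze^{sr}$.

*Proof of (5.9).* The last term of (5.10) is orthogonal to $\eta_*$. We pair the other two terms first with $A_z\rho_*$ and then with $\eta$. By (5.2) and (5.3), $\sum_{j\le k}|S_j(x,h;\tau)|^2\lesssim\|\rho\|_k^2$ for every $\tau$.

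The entries of $A_z\rho_*$ are $\lesssim\sqrt k\,\varepsilon_0$, by Lemmas 5.1 and 5.3(a). Its contribution is therefore

$$
\lesssim\frac{\varepsilon_0}{\sqrt k}\max_\ell\sum_{j\le k}\Big(t\,|S_j(x,h;\tau_\ell)|+\sqrt k\,|S_j(v,h;\tau_\ell)|\Big)\lesssim\varepsilon_0t\|\rho\|_k.
$$

Here we used Cauchy–Schwarz for the first sum, and (5.4) with a point mass for the second.

For $\eta$, expand the expression inside the real part as

$$
\Big\{2\overline{S(z,v)}S(z,h)+\overline{S(z,z)}S(v,h)\Big\}+2\overline{S(z,v)}S(v,h)+\overline{S(v,v)}S(x,h).
$$

Lemma 5.3(c) handles the terms in braces. By Lemma 5.3(b), the other two contribute

$$
\lesssim\varepsilon_0\sum_{j\le k}\Big(t\,\|S_j(v,h)\|_\mu+\|S_j(v,v)\|_\mu\|S_j(x,h)\|_\mu\Big)\lesssim\varepsilon_0t^2\|\rho\|_k.
$$

The first sum is bounded by (5.4), and the second by Cauchy–Schwarz and (5.2). ∎

### 5.5 Proofs of the update estimates

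**Proof of Proposition 5.4.** By Lemma 5.2, (5.7) and (5.1), for $c$ large enough,

$$\|A_x\psi\|\ge\|\psi\|_k/20\qquad\text{for all }\psi\in\mathcal H.$$

So the step $\rho$ in (2.1) is unique. Let $P$ be the orthogonal projection onto $\mathcal H$, and put $r^+=Pr+\rho$. The new iterate equals $ze^{r^+}$ up to a symmetry.

Let $R=F(z)-F(x)+A_xr$. Since $A_xr=A_xPr$, the residual in (2.1) is

$$\eta+w+R-A_xr^+,$$

and it is orthogonal to $A_x\mathcal H$. Test it against $A_x\psi$ with $\psi=r^+-\rho_*\in\mathcal H$. Using $\langle\eta_*,A_z\psi\rangle=0$, we obtain

$$
\|A_x\psi\|^2=\langle\eta_*,(A_x-A_z)\psi\rangle+\big\langle(A_z-A_x)\rho_*+w+R,\ A_x\psi\big\rangle.
$$

Lemma 5.7, Lemma 5.3(a) and $\|w\|\le\sqrt2\,\omega$ now give $\|\psi\|_k\lesssim\varepsilon_0t+\omega+t^2$. Therefore

$$\mathcal N_k(r^+)\le\mathcal N_k(\rho_*)+\mathcal N_k(\psi)\lesssim\varepsilon+t^2. \qquad ∎$$

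**Proof of Proposition 5.5.** Write $x=ze^r$ at level $k-1$, and pad $r$ with $r_k=0$. Then $\mathcal N_k(r)\le\sqrt2\,t$, so (5.6) applies at level $k$. With $s=S_k(z,z;\cdot)$ we have

$$s^\circ+2x_0z_k\chi=s+\Delta_k, \tag{5.11}$$

and in particular $|s^\circ-s|\lesssim1$ for every $\tau$.

Let $\mathcal A\zeta$ be the array whose $k$th row is $4\operatorname{Re}(\overline{s^\circ}x_0\zeta)\chi$ and whose other rows vanish. Let $\mathbf 1_b$ denote the $b$th coordinate vector. The array $A_z(\zeta\mathbf 1_k/z_k)$ has the same form, with $\bar sz_0$ in place of $\overline{s^\circ}x_0$. The two arrays therefore differ in norm by $\lesssim(t+k^{-1/2})|\zeta|$.

The functional $\rho\mapsto\rho_k-2\rho_{k-1}+\rho_{k-2}$ vanishes on $\mathcal G$ and has norm $\sqrt{10/3}<2$ with respect to $\|\cdot\|_k$. Hence $\|P(\zeta\mathbf 1_k/z_k)\|_k\ge|\zeta|/(2\kappa)$. By Lemma 5.2, for $c$ large enough,

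$$\|\mathcal A\zeta\|\ge|\zeta|/(30\kappa). \tag{5.12}$$

Squaring (5.11) shows that the residual of (2.2) at $\zeta=z_k$ is

$$\eta_{k\cdot}+w_{k\cdot}+4|x_0z_k\chi|^2-\big(|s+\Delta_k|^2-|s|^2\big).$$

As an array supported on row $k$, the part other than $\eta$ has norm $\lesssim\omega+k^{-1/2}+t$.

To bound $\langle\eta,\mathcal A\zeta\rangle$, split $s^\circ=s+(s^\circ-s)$. Apply Lemma 5.3(c) with $v=\mathbf 1_0$ and $h=\mathbf 1_k$ to the first part, and Lemma 5.3(b) to the second. This gives $|\langle\eta,\mathcal A\zeta\rangle|\lesssim\varepsilon_0|\zeta|$.

The normal equations and (5.12) yield

$$|x_k-z_k|\lesssim t+\varepsilon+k^{-1/2}.$$

For $c$ large this is at most $1/2$, so $r_k=\log(x_k/z_k)$ obeys the same bound up to a factor $2$. Since $\mathcal N_k(r_k\mathbf 1_k)\lesssim|r_k|$, the claim follows. ∎

### 5.6 Proof of the local curvature estimate

For a quadruple $q=(a,b,a',b')$ of nonnegative integers with $a+b=a'+b'=j$, put

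$$m=b-b',\qquad Z_q=z_az_b\bar z_{a'}\bar z_{b'},\qquad \lambda_q=\rho_a+\rho_b+\bar\rho_{a'}+\bar\rho_{b'}.$$

By (1.1), the $j$th row of $A_z\rho$, as a function of the delay, is $\sum_qZ_q\lambda_qe^{im\tau}$. The functions $e^{im\tau}$, $|m|\le n-1$, are orthonormal on $\Gamma$. Averaging over $\Gamma$ and discarding $m=0$ gives

$$\frac1N\sum_{\tau\in\Gamma}\sum_{j\le k}(A_z\rho)_j(\tau)^2\ \ge\ Q_0+Q_1,$$

where

$$Q_0=\sum_{q:\,m\ne0}|Z_q\lambda_q|^2,\qquad Q_1=\sum_{q\ne\tilde q}Z_q\overline{Z_{\tilde q}}\,\lambda_q\overline{\lambda_{\tilde q}}.$$

In $Q_1$, the two quadruples have the same $j\le k$ and the same $m\neq0$.

**Step 1: $Q_0\ge k\|\rho\|_k^2/40$ for $\rho\in\mathcal H$ and $k\ge40$.** Write $\rho=f+ig$ with $f,g$ real. Then $g$ is orthogonal to the affine functions of $b$. Let $g^*_j$ be the mean of $g_a+g_b$ over $a+b=j$, and set

$$E_j=\sum_{a+b=j}\Big((f_a+f_b)^2+(g_a+g_b-g^*_j)^2\Big).$$

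We have $|Z_q|\ge1$ and

$$|\lambda_q|^2=(f_a+f_b+f_{a'}+f_{b'})^2+(g_a+g_b-g_{a'}-g_{b'})^2.$$

Summing over $b\ne b'$ gives $Q_0\ge\sum_{2\le j\le k}2(j-1)E_j$.

Consider the operator $(\Pi f)_a=d_a^{-1}\sum_{b\le k-a}f_b$. It is self-adjoint for the inner product $(\cdot,\cdot)_k$ with weights $d_a$. It maps $a^p$ to a polynomial of degree $p$ with leading coefficient $(-1)^p/(p+1)$. Its eigenvectors are therefore the orthogonal polynomials for these weights, with eigenvalues $1,-\frac12,\frac13,-\frac14,\dots$.

Since $g_j^*=2(\Pi g)_{k-j}$,

$$
\sum_{j\le k}E_j=2\big(f,(I+\Pi)f\big)_k+2\big(g,(I-\Pi)(I+2\Pi)g\big)_k\ge\|f\|_k^2+\tfrac54\|g\|_k^2\ge\|\rho\|_k^2.
$$

Here we used that $g$ has no component on the first two eigenvectors.

The low frequencies contribute at most half of this bound:

$$\sum_{j<k/20}E_j\le4\Big(\frac k{20}+1\Big)\sum_{a<k/20}|\rho_a|^2\le\tfrac12\|\rho\|_k^2.$$

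For the remaining $j$ we have $2(j-1)\ge k/20$, which proves Step 1.

**Step 2: $|Q_1|\lesssim k^{5/6}\|\rho\|_k^2$ for all $k$ and $\rho$,** outside an event of probability $\delta/10$. This is proved in Appendix A.4.

**Step 3: sampling the delays.** For $k\ge\Lambda^{c_1}$ with $c_1$ large, Steps 1 and 2 give $Q_0+Q_1\ge k\|\rho\|_k^2/80$. This proves the lemma for the full design.

For the random design, $\|A_z\rho\|^2$ is an average of $L$ independent positive semidefinite forms on $\mathcal H$. Each has mean at least $\|\rho\|_k^2/80$. Each is $\lesssim\|\rho\|_k^2$, by Lemma 5.1 and (5.3). The matrix Chernoff bound (T1) of Appendix A and a union bound over $k$ give $\|A_z\rho\|^2\ge\|\rho\|_k^2/160$ once $L\ge\Lambda^{c_1}$. ∎

### 5.7 Initialization

**Proof of Theorem 4.1.** Take $\varphi_j\in(-\pi,\pi]$. After a symmetry, we may assume $\theta_0=\theta_1=0$ and $\varphi_2>0$.

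All moduli are at least $1$, so (2.3) gives

$$\hat m_j=|z_j|(1+O(\epsilon)),\qquad \hat c_j=\cos\varphi_j+O(\epsilon),$$

$$\hat c_j'=\cos(\varphi_j+\varphi_{j-1}-\varphi_2)+O(\kappa^4\epsilon).$$

Because $|\sin\varphi_j|\ge\gamma$ and $\epsilon\le c\gamma^2$, we have $|\hat c_j|<1$ and $\alpha_j=|\varphi_j|+O(\epsilon/\gamma)$.

Now flip the sign of $\varphi_j$, of $\varphi_{j-1}$, or of both. The value of $\cos(\varphi_j+\varphi_{j-1}-\varphi_2)$ changes, in absolute value, by

$$
2|\sin\varphi_j\sin(\varphi_{j-1}-\varphi_2)|,\quad 2|\sin\varphi_{j-1}\sin(\varphi_j-\varphi_2)|,\quad 2|\sin(\varphi_j+\varphi_{j-1})\sin\varphi_2|,
$$

respectively. Each is at least $2\gamma^2$, while the errors in the comparison are $O(\kappa^4\epsilon+\epsilon/\gamma)=O(c\gamma^2)$. So every sign is chosen correctly, and $\hat\varphi_j=\varphi_j+O(\epsilon/\gamma)$. Summing over $j$ completes the proof. ∎

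**Proof of Proposition 5.6.** The angles $\varphi_2,\dots,\varphi_K$ are independent and uniform. Hence $z$ is $\gamma$-nondegenerate up to $K$ with probability at least $1-3K\gamma$. Take $\gamma=\delta/(15K)$.

The Gram matrix of $(e^{im\tau})_{|m|\le K}$ for the empirical measure of the delays is $I$ in the full design. In the random design, (T1) shows that it is at least $I/2$ with probability $1-\delta/5$, once $L$ exceeds a constant times $K\log(K/\delta)$.

By Lemma 5.3(b) applied to exponentials,

$$\Big|\frac1L\sum_\ell(\eta_{j\ell}+w_{j\ell})e^{-im\tau_\ell}\Big|\lesssim K\varepsilon\qquad(|m|\le j\le K).$$

So the fitted coefficients have errors $\epsilon\lesssim K^{3/2}\varepsilon$. For $C$ large, Theorem 4.1 applies and gives $|r_j|\lesssim K^{7/2}\varepsilon$. Therefore $\mathcal N_K(r)\lesssim\|r\|_K\lesssim K^5\varepsilon$. ∎

### 5.8 Proof of the lower bound

We use Assouad's method [19]. Let $a=(\nu Ln)^{-1/2}\le1$. Draw the moduli independently and uniformly from $\{1,1+a\}$, and reveal the phases and delays to the estimator.

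Changing one modulus changes $S_j(z,z;\tau)$ by at most $4a$, and only for $n$ values of $j$. The Hellinger affinity between the two laws of the data is thus at least

$$\exp\big(-\tfrac12\,\nu\cdot nL\cdot16a^2\big)=e^{-8}.$$

So any estimator misclassifies each modulus with probability at least an absolute $c'>0$. It follows that it misclassifies at least $c'n/2$ of them with probability at least $c'/2$.

Symmetries preserve moduli. Rounding each $|x_b|$ to the nearer of $1$ and $1+a$ therefore shows that $\operatorname{dist}(x,z)\ge\frac a2\sqrt{c'n/2}$ with probability at least $c'/2$. Some fixed choice of moduli does at least as badly as the average. ∎

## Appendix A. Expectations and Deviations

### A.1 Tools

In (T2) and (T3), the $\xi_b$ are independent and uniform on the unit circle.

**(T1) Matrix Chernoff** [18, Theorem 1.1]. Let $X_1,\dots,X_L$ be i.i.d. positive semidefinite $D\times D$ matrices with $\|X_\ell\|\le R$ and $\mathbb EX_\ell\succeq aI$. Then $L^{-1}\sum X_\ell\succeq aI/2$ with probability at least $1-De^{-La/(8R)}$.

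**(T2) Matrix Khintchine** [14, 18]. For fixed matrices $X_b$ of dimensions at most $D$, and $p\ge\max(2,\log D)$,

$$
\Big(\mathbb E\Big\|\sum_b\xi_bX_b\Big\|^p\Big)^{1/p}\le O(\sqrt p)\,\max\Big(\Big\|\sum_b X_bX_b^*\Big\|,\Big\|\sum_b X_b^*X_b\Big\|\Big)^{1/2}.
$$

The maximum, with its square root, is the larger of the norms of the horizontal and vertical concatenations of the $X_b$.

**(T3) Hypercontractivity** [20]. If $f$ is a polynomial of degree at most $8$ in the $\xi_b$ and $\bar\xi_b$, then $\|f\|_{L^p}\le p^4\|f\|_{L^2}$ for $p\ge2$.

**(T4) Poisson series.** Write $T_{j\ell}=T_j(z;\tau_\ell)$. For fixed matrices $X_{j\ell}$ of dimensions $O(n)$,

$$
\Big\|\sum\eta_{j\ell}X_{j\ell}\Big\|\lesssim\nu^{-1/2}\max\Big(\Big\|\sum T_{j\ell}X_{j\ell}X_{j\ell}^*\Big\|,\Big\|\sum T_{j\ell}X_{j\ell}^*X_{j\ell}\Big\|\Big)^{1/2}+\nu^{-1}\max\|X_{j\ell}\|.
$$

The failure probability is at most $\delta n^{-D}$, for any fixed $D$.

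To see this, let $Y$ be the Hermitian dilation of $X_{j\ell}$. For $0\le\theta\le\nu/\|Y\|$,

$$\log\mathbb E\,e^{\theta\eta_{j\ell}Y}=\nu T_{j\ell}\big(e^{\theta Y/\nu}-I-\theta Y/\nu\big)\preceq\theta^2T_{j\ell}Y^2/\nu.$$

Insert this in the master tail bound [18, Theorem 3.6] and optimize over $\theta$.

All union bounds below run over polynomially many events, and their cost is absorbed by $\log(n/\delta)\lesssim1$. By Bernstein's inequality for trigonometric polynomials, each supremum over $t$ or $\tau$ is at most twice a maximum over $O(n)$ fixed points.

### A.2 Proof of Lemma 5.1

The sum $\sum_{a\le j}z_ae^{iat}$ has independent centered terms of modulus at most $\kappa$. Apart from the possible term $z_{j/2}^2$, the sum $S_j(z,z;\tau)$ runs over disjoint pairs $\{a,j-a\}$. These give independent centered terms of modulus at most $2\kappa^2$. Apply Hoeffding's inequality and a union bound. ∎

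### A.3 Proof of Lemma 5.3

Condition on $z$ and the delays. By Lemma 5.1, $T_{j\ell}\lesssim j+1$. For an array of matrices $U_{j\ell}$ at level $k$, (T4) gives $\|\langle\eta,U\rangle\|\lesssim\varepsilon_0$ whenever

$$
\Big\|\sum_{j,\ell}U_{j\ell}U_{j\ell}^*\Big\|+\Big\|\sum_{j,\ell}U_{j\ell}^*U_{j\ell}\Big\|\lesssim kL,\qquad \max_{j,\ell}\|U_{j\ell}\|\lesssim k. \tag{A.1}
$$

**(a)** Up to a constant factor, $\mathcal N_k$ is a maximum of $O(n^2)$ real-linear functionals $\phi$, each obeying $|\phi(\rho)|\lesssim\|\rho\|_k$. For such a $\phi$, choose $\psi\in\mathcal H$ with $\langle A_z\psi,A_z\rho\rangle=\phi(\rho)$ for all $\rho\in\mathcal H$.

Lemma 5.2 gives $\|\psi\|_k\lesssim1$ and $\|A_z\psi\|\lesssim1$. The entries of $A_z\psi$ are $\lesssim\sqrt k\|\psi\|_1\lesssim\sqrt k$. So $U=A_z\psi$ obeys (A.1), and $\phi(\rho_*)=\langle\eta,A_z\psi\rangle$ has modulus $\lesssim\varepsilon_0$.

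**(b)** Let $\mathbf p(\tau)$ be the column vector of the conjugated basis functions of $\mathcal P_j$. Put $\Sigma=\int \mathbf p\mathbf p^*\,d\mu\succeq I/2$ and

$$X_\ell=L^{-1}\Sigma^{-1/2}\mathbf p(\tau_\ell)\mathbf p(\tau_\ell)^*\Sigma^{-1/2}.$$

Then $\|X_\ell\|\le2(j+1)/L$ and $\sum_\ell X_\ell\preceq2I$. Hence $\sum_\ell X_\ell^2\preceq4(j+1)I/L$. By (T4), $\|\sum_\ell\eta_{j\ell}X_\ell\|\lesssim\varepsilon_0(j+1)$, which is the claim.

**(c)** Let $W=\operatorname{diag}(d_b)$, and define vectors $c_{j\ell}$ by $S_j(z,h;\tau_\ell)=c_{j\ell}^Th$.

The first form corresponds to $U_{j\ell}=\overline{c_{j\ell}}\,(W^{-1/2}c_{j\ell})^T$. We have $\|c_{j\ell}\|_2^2\lesssim k$ and $\|W^{-1/2}c_{j\ell}\|_2^2\lesssim1$. By (5.3),

$$\sum_{j\le k}\overline{c_{j\ell}}c_{j\ell}^T\preceq\Lambda^{O(1)}W.$$

Since $W\preceq(k+1)I$, these facts give (A.1).

The second form corresponds to $U_{j\ell}=\overline{S_j(z,z;\tau_\ell)}\,H_{j\ell}W^{-1/2}$, where $H_{j\ell}$ has entries $\mathbf 1\{a+b=j\}\cos((a-b)\tau_\ell/2)$. Both $U_{j\ell}U_{j\ell}^*$ and $U_{j\ell}^*U_{j\ell}$ are diagonal. Summed over $j$, their entries are

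$$\lesssim k\sum_{b\le k}d_b^{-1}\lesssim k\qquad\text{and}\qquad\lesssim k\sum_{j=b}^kd_b^{-1}=k,$$

respectively. Also $\|U_{j\ell}\|\lesssim\sqrt k$. So (A.1) holds again. ∎

### A.4 Proof of Step 2 in Section 5.6

Expanding $\lambda_q\overline{\lambda_{\tilde q}}$ writes $Q_1$ as a sum of sixteen bilinear forms in $\rho$ and $\bar\rho$. Each has a matrix

$$M_{ii'}=\sum Z_q\overline{Z_{\tilde q}},$$

where the sum runs over the pairs in $Q_1$ for which a prescribed entry of $q$ equals $i$ and a prescribed entry of $\tilde q$ equals $i'$. It suffices to show that

$$\|W^{-1/2}MW^{-1/2}\|\lesssim k^{5/6}.$$

**Cubes.** Write $\tilde q=(\tilde a,\tilde b,\tilde a',\tilde b')$, and put $u=\tilde b'-b'$ and $u'=\tilde a-b'$. The eight entries of $(q,\tilde q)$ are the numbers

$$b'+\sigma_1m+\sigma_2u+\sigma_3u',\qquad \sigma\in\{0,1\}^3.$$

We call the pair a *cube*, these numbers its *vertices*, and the $\sigma$ their *labels*. The cubes in $Q_1$ have $m\ne0$ and $u\ne0$.

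Let $\xi_b=z_b/|z_b|$. In $Z_q\overline{Z_{\tilde q}}$, the exponent of $\xi_b$ is the coefficient of $X^b$ in the nonzero polynomial

$$-X^{b'}(1-X^m)(1-X^u)(1+X^{u'}).$$

At most $32$ cubes share the same polynomial. Indeed, its extreme exponents determine the smallest vertex and $|m|+|u|+|u'|$. Substituting $X=e^{2s}$ then determines

$$\sinh(|m|s)\sinh(|u|s)\cosh(u's)=|mu|\,s^2\Big(1+\frac{m^2+u^2+3u'^2}{6}s^2+\cdots\Big).$$

These data give a quadratic equation for $|m|+|u|$. They leave at most four triples $(|m|,|u|,|u'|)$, each with at most eight choices of signs.

Distinct monomials in $\xi$ are orthonormal. By (T3) and Markov's inequality, any fixed family $\mathcal C$ of these cubes therefore satisfies

$$\Big|\sum_{\mathcal C}Z_q\overline{Z_{\tilde q}}\Big|\lesssim|\mathcal C|^{1/2} \tag{A.2}$$

outside an event of probability $\delta n^{-D}$, for any fixed $D$.

**Entries near the last frequency.** Given $i$ and $i'$, a cube is determined by $j$ and $m$, and $\max(i,i')\le j\le k$. So at most $2k\min(d_i,d_{i'})$ cubes contribute to $M_{ii'}$.

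Consider the entries of $W^{-1/2}MW^{-1/2}$ with $\min(d_i,d_{i'})\le k^{2/3}$. By (A.2), the sum of their squared moduli is

$$\lesssim\sum_{\min(d_i,d_{i'})\le k^{2/3}}\frac{k}{\max(d_i,d_{i'})}\lesssim k^{5/3}.$$

The remaining entries form a submatrix of norm at most $k^{-2/3}\|M\|$. It is therefore enough to prove $\|M\|\lesssim k^{3/2}$.

**Cubes with a repeated vertex.** A repeated vertex imposes a nontrivial linear relation on $(b',m,u,u')$, so there are $O(k^3)$ such cubes. Applying (A.2) to each entry, their contribution to $M$ has Frobenius norm $\lesssim k^{3/2}$.

**Cubes with distinct vertices.** Let $M'$ be their contribution. Give each index in $\{0,\dots,k\}$ an independent uniform color in $\{0,1\}^3$. For a coloring $\pi$, let $M_\pi$ keep only the cubes in which every vertex has its label as its color. Then $M'=8^8\,\mathbb E_\pi M_\pi$.

For fixed $\pi$, the matrix $M_\pi$ is multilinear in eight disjoint groups of the variables $\xi_b$ or $\bar\xi_b$. Apply (T2) to one group at a time, with $p$ a large multiple of $\log(n/\delta)$. This bounds $(\mathbb E\|M_\pi\|^p)^{1/p}$ by $O(p^4)$ times the largest norm of $2^8$ deterministic matrices, one for each set $R$ of labels.

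In the matrix for $R$, rows are indexed by $i$ together with the vertices labeled in $R$. Columns are indexed by $i'$ together with the other vertices. Each cube contributes its own entry, of modulus at most $\kappa^8$.

Let $R_1$ be $R$ together with the label of $i$. Let $R_2$ be the complement of $R$ together with the label of $i'$. Denote their affine dimensions by $D_1$ and $D_2$. A cube is determined by its vertices at any four affinely independent labels. So each row has at most $(k+1)^{3-D_1}$ nonzero entries, and each column has at most $(k+1)^{3-D_2}$. The Schur test bounds the norm by

$$\kappa^8(k+1)^{3-(D_1+D_2)/2}.$$

We claim that $D_1+D_2\ge3$. The sets $R_1$ and $R_2$ are nonempty and cover $\{0,1\}^3$, so this is clear if either has dimension $3$. Otherwise each lies in a plane and has at most four points. Both then have exactly four points, and $D_1=D_2=2$.

Minkowski's inequality for the average over $\pi$ now gives $(\mathbb E\|M'\|^p)^{1/p}\lesssim k^{3/2}$. Markov's inequality and a union bound over $k$ finish the proof. ∎
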